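\documentclass[letterpaper,11pt]{article}
\usepackage[small]{titlesec}
\usepackage{theorem,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\theoremstyle{change}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\H}{{\mathbb H}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\oo}{{\mathfrak o}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Fr}{{\rm Fr}}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
\newcommand{\qed}{\hspace*{\fill}\rule{1ex}{1ex}}
\newenvironment{proof}{\vspace{1ex}\noindent{\it Proof.}\hspace{0.1em}}{\qed\vspace{2ex}}
\newtheorem{lemma}{Lemma.}[section]
\newtheorem{theorem}[lemma]{Theorem.}
\newtheorem{proposition}[lemma]{Proposition.}
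\newtheorem{remark}[lemma]{Remark.}

\begin{document}
\begin{center}
{\bf\Large Non-vanishing modulo $p$ of trilinear periods\\[.5ex] with two fixed modular forms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $f$ be a newform and $g$ a modular form of smaller weight. We prove that the trilinear period of $f$, a Hecke translate of $g$, and a suitable $p$-integral cusp form $h$, divided by the canonical period of $f$, is a $p$-adic unit. The weight of $h$ is prescribed and at least $3$, and $p$ is any prime, not dividing the level, above an explicit bound depending only on the weights. We deduce this by showing that Rankin--Cohen brackets of Hecke translates of $g$ with cusp forms span the full lattice of $p$-integral cusp forms.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $\H$ be the upper half plane, and put $q=e^{2\pi iz}$ and $D=q\frac{d}{dq}$. If $g$ and $h$ are modular forms of weights $b$ and $a$, and $\nu\ge0$, the Rankin--Cohen bracket \cite{Co}
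\begin{equation}\label{bracket}
 [g,h]_\nu=\sum_{i=0}^\nu(-1)^i\binom{\nu+b-1}{\nu-i}\binom{\nu+a-1}{i}D^ig\;D^{\nu-i}h
\end{equation}
is a modular form of weight $k=a+b+2\nu$. For $\nu=0$ it is the product $gh$. Its Petersson product with a cusp form $f$ of weight $k$ is called an (unbalanced) \emph{trilinear period}. For cuspidal eigenforms, the formulas of Harris--Kudla \cite{HK} and Ichino \cite{Ic} relate the square of this period to the central value of a triple product $L$-function. If $g$ is an Eisenstein series, one obtains critical values of Rankin--Selberg convolutions instead \cite{Sh}. These periods are the numbers interpolated by the $p$-adic $L$-functions of Hida \cite{Hi}, Harris--Tilouine \cite{HT} and Hsieh \cite{Hs}.

To normalize them, fix a prime $p$ and a valuation ring $\oo$ of $\overline\Q\subset\C$ above $p$. For a congruence subgroup $G$, let $M_k(G,\oo)$ and $S_k(G,\oo)$ consist of the modular forms and cusp forms with Fourier coefficients in $\oo$, and put
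$$
 (F,f)_G=\frac1{|G\cap\{\pm1\}|}\int_{G\backslash\H}F(z)\overline{f(z)}\,y^{k-2}\,dx\,dy .
$$
Let $f$ be a newform of weight $k$ and level $N_f$. The \emph{canonical period} $\Omega_f$ is defined, up to $\oo^\times$, by
\begin{equation}\label{period}
 \{(F,f)_{\Gamma_1(N_f)}\ :\ F\in S_k(\Gamma_1(N_f),\oo)\}=\Omega_f\,\oo .
\end{equation}
(The left side is a finitely generated $\oo$-submodule of $\overline\Q\cdot(f,f)$ by \cite{Sh}, hence cyclic.) Thus $\Omega_f$ is the Petersson norm of $f$ divided by its congruence number. If $g$ and $h$ have coefficients in $\oo$ and level prime to $p$, then their trilinear period with $f$ lies in $\Omega_f\,\oo$. One would like to know that this normalization is optimal. Suppose that $g$ is \emph{fixed} and nonzero modulo $p$, and that we may replace it only by its Hecke translates $g|\gamma$. There are then two closely related questions.
\begin{enumerate}
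\item\label{q1} Is every $p$-integral cusp form of weight $k$ a sum of brackets $[g|\gamma,h]_\nu$ with $p$-integral $h$?
\item\label{q2} Given $f$, can one choose $\gamma$ and a $p$-integral $h$ such that $([g|\gamma,h]_\nu,f)/\Omega_f$ is \emph{nonzero modulo $p$}?
\end{enumerate}

In characteristic zero, non-vanishing after Hecke translation is well understood; see Harris--Li \cite{HL} and Venkataramana \cite{Ve} for restrictions and cup products, and Raum \cite{Ra} for products of translates of Eisenstein series. These arguments are analytic and do not control divisibility by $p$. Modulo $p$, the results of Ash--Stevens \cite{AS} and Vatsal \cite{Va} concern twists of a single form. For triple products, Feigon--Whitehouse \cite{FW} and Guan \cite{Gu} found exact averages of central values and deduced non-vanishing statements, which in \cite{Gu} include non-vanishing modulo suitable primes. There the weights are balanced, so that the periods are finite sums, and two of the three forms vary. We know of no earlier answer to Question \ref{q2} for an arbitrary fixed pair $f,g$.

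We answer both questions affirmatively for $a\ge3$ and $p$ above an explicit bound. Translates at a single auxiliary prime $\ell$ suffice.

\begin{theorem}\label{main}
Let $a\ge3$, $b\ge1$ and $\nu\ge0$ be integers, and put
$$
 k=a+b+2\nu,\qquad \rho=\nu+\left\lceil\frac{(\nu+1)(b+\nu)}{a-2}\right\rceil .
$$
Let $p\ne\ell$ be primes such that
\begin{equation}\label{hyp}
 p>b+2\nu+1,\qquad p\nmid\binom{k-2}{\nu},\qquad \ell^{2i}\not\equiv1\bmod p\quad\text{for }1\le i\le\rho .
\end{equation}
Let $N\ge3$ be prime to $p$, and let $g\in M_b(\Gamma(N),\oo)$ have a Fourier coefficient in $\oo^\times$.
\begin{enumerate}
\item Every $F\in S_k(\Gamma(N),\oo)$ is a finite sum
$$
 F=\sum_i\,[g|\gamma_i,h_i]_\nu,\qquad \gamma_i\in\SL_2(\Z[1/\ell]),\quad h_i\in S_a(\Gamma(N\ell^n),\oo),
$$
for some $n\ge0$.
\item Let $f$ be a newform of weight $k$ and level dividing $N$. There exist $n\ge0$, $\gamma\in\SL_2(\Z[1/\ell])$ and $h\in S_a(\Gamma(N\ell^n),\oo)$ such that $g|\gamma$ has level $N\ell^n$ and
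$$
 \frac{([g|\gamma,h]_\nu,\,f)_{\Gamma(N\ell^n)}}{\Omega_f}\in\oo^\times .
$$
\end{enumerate}
\end{theorem}

\begin{remark}
Take $\ell$ to be a primitive root modulo $p$. For $\nu=0$, condition \eqref{hyp} holds if $a\ge4$ and $p\ge b+3$, or if $a=3$ and $p\ge2b+3$. For example, if $g$ has weight $2$ and $k\ge6$, every $p\ge5$ prime to the level is allowed. The bound $p\ge b+3$ is nearly sharp: part 1 is false for $b=p-1$ (Section \ref{s:sharp}). For general $\nu$ it suffices that $p>k^2/2$.
\end{remark}

\begin{remark}
The theorem leaves open the weights $a=1,2$. Moreover, the form $h$ in part 2 need not be a Hecke eigenform, and its eigencomponents need not be $p$-integral. We therefore do not claim that an individual central $L$-value is a $p$-adic unit.
\end{remark}

Part 2 says that the trilinear periods of $f$ and $g$ generate exactly the module $\Omega_f\,\oo$. In other words, once they are divided by the Petersson norm of $f$, their common denominator is precisely the congruence number of $f$, whatever $g$ may be. No ordinarity is assumed, there is no condition on residual Galois representations, and $g$ may be cuspidal or not. The excluded primes do not depend on the forms, only on their weights and levels.

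Let us describe the proof, taking $\nu=0$ for simplicity. We work modulo $p$ on the tower of modular curves of level prime to $p$, with Hodge bundle $\omega$. Let $W$ be the span of the translates of $g$. If part 1 fails, Serre duality gives a non-split extension of $\omega^b$ by $\omega^{2-a}$ to which all of $W$ lifts. This reformulation is familiar from the study of multiplication maps on curves \cite{Gr,Bu}. The classical estimates do not apply, since at each level the dimension of $W$ is small compared with the genus. We consider all such extensions at once. A degree count shows that they are governed by one bundle of rank at most $\rho$, whose generic fibre carries an action of $\SL_2(\Z[1/\ell])$. In Section \ref{s:lattice} we use the bound on the rank to construct from it an equivariant vector bundle, generically generated by $W$ and of degree less than that of $\omega^b$. Section \ref{s:bundles} shows that no such bundle exists. Both steps rest on the fact that $z\mapsto\ell^2z$ rescales orders of vanishing at a cusp. For general $\nu$, the bundle $\omega^b$ is replaced by its bundle of $\nu$-jets. The proof is completed in Section \ref{s:final}.

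\subsection*{Notations}
The data of Theorem \ref{main} are fixed until Section \ref{s:sharp}. Condition \eqref{hyp} forces $p\ge5$. Replacing $N$ by $N\ell$, we assume that $\ell\mid N$. We write $\F$ for the residue field of $\oo$, an algebraic closure of $\F_p$, and put
$$
 \Gamma=\SL_2(\Z[1/\ell]),\qquad \delta=\mat{\ell}{}{}{\ell^{-1}}\in\Gamma .
$$
The slash operator is the usual one, so that $(F|\delta)(z)=\ell^kF(\ell^2z)$ in weight $k$. A \emph{level} is an integer $M\ge3$ prime to $p$.

\section{The tower of modular curves}
\subsection{Preliminaries}\label{s:prelim}
We recall some standard facts from \cite{DR,Ka73,KM}. For a level $M$, let $X(M)$ be the smooth, projective, connected modular curve over $\F$ of full level $M$, with Weil pairing the reduction of $e^{2\pi i/M}$. Let $C$ be its reduced divisor of cusps and $Y(M)=X(M)\setminus C$. For $M\mid M'$, the map $X(M')\to X(M)$ is Galois with group $\Gamma(M)/\Gamma(M')$. It is \'etale over $Y(M)$ and tamely ramified at the cusps. The bundle $\omega$ and the Kodaira--Spencer isomorphism $\omega^2\cong\Omega^1(C)$ are compatible with these maps. The divisor of the Hasse invariant, a section of $\omega^{p-1}$, is the reduced supersingular divisor $\Sigma$.

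For $m\ge3$, the module $S_m(\Gamma(M),\oo)$ is free of finite rank, and its reduction is
$$
 S_m(M,\F):=H^0(X(M),\omega^m(-C)).
$$
This follows from the $q$-expansion principle and the vanishing of $H^1$.

Let $\X=\varprojlim_M X(M)$. Its function field $K$ is the union of the function fields $K_M$ of the $X(M)$. Vector bundles on $\X$, their sections, and maps between them are all defined at some finite level. The group $\Gamma$ acts on $(\X,\omega)$ through isogenies of $\ell$-power degree. Each $\gamma\in\Gamma$ is given by finite separable maps $X(M\ell^n)\to X(M)$. The action preserves the set of cusps and the Kodaira--Spencer isomorphism. On modular forms, $\gamma^*$ is the reduction of $F\mapsto F|\gamma$, an operator which preserves $\oo$-integrality. The action of $\SL_2(\Z)$ extends to $\Delta=\varprojlim_M\SL_2(\Z/M)$, which is transitive on the fibres of $\X$ over the $j$-line.

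The order of the $q$-expansion defines a valuation $v$ on $K$, normalized by $v(q)=1$, and hence a cusp $\infty$ of $\X$. The completion of $K_M$ is $\F((q^{1/M}))$, so the value group of $v$ is $\Z_{(p)}$. We have
\begin{equation}\label{scale}
 v(\delta^*t)=\ell^2v(t)\qquad(t\in K).
\end{equation}
At a closed point of $\X$ which is not a cusp, the local ring is a discrete valuation ring.

For a vector bundle $V$ on $\X$, defined on $X(M)$, we put
$$
 \deg V=\frac{\deg_{X(M)}V}{\deg_{X(M)}\omega},\qquad \mu(V)=\frac{\deg V}{{\rm rank}\,V}.
$$
These numbers are independent of $M$ and unchanged by $\gamma^*$. We have $\deg\omega=1$ and $\deg\O(\Sigma)=p-1$. Harder--Narasimhan filtrations commute with finite separable pullback, so they are defined on $\X$ and commute with $\gamma^*$. We write $V_K$ for the generic fibre of $V$.

An \emph{equivariant bundle} is a vector bundle $V$ on $\X$ with a semilinear action of $\Gamma$ on $V_K$ which permutes the stalks of $V$, compatibly with the action on points. Its Harder--Narasimhan filtration consists of equivariant subbundles.

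\subsection{The bundle of jets}\label{s:jets}
Consider the differential operators $\omega^b\to\O$ on $X(M)$ which are locally of the form $\sum_{i\le\nu}\phi_i\partial^i$. Here $\omega$ has been trivialized, the $\phi_i$ are regular functions, and $\partial$ generates the dual of $\Omega^1(C)$. As $\nu<p$, they form a locally free sheaf of rank $\nu+1$. Let $\J$ be its dual. The construction is compatible with change of level and with $\Gamma$, so $\J$ is an equivariant bundle. The filtration by order gives an equivariant filtration
\begin{equation}\label{jetfil}
 \J=\J^0\supset\J^1\supset\dots\supset\J^{\nu+1}=0,\qquad \J^i/\J^{i+1}\cong\omega^{b+2i}.
\end{equation}
In particular,
$$
 \deg\J=(\nu+1)(b+\nu).
$$
A section $u$ of $\omega^b$ defines, by evaluation of operators, a section $j(u)$ of $\J$. The map $j$ is $\F$-linear, injective and equivariant. On $q$-expansions at $\infty$ we have $j(u)=(u,Du,\dots,D^\nu u)$, and the inclusion $\omega^{b+2\nu}\cong\J^\nu\subset\J$ is $F\mapsto(0,\dots,0,F)$.

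\subsection{The space of translates}
Let $\bar g\neq0$ be the reduction of $g$, and let $W\subset H^0(\X,\omega^b)$ be the $\F$-span of the forms $\bar g|\gamma$ for $\gamma\in\Gamma$. Each element of $W$ has level $N\ell^n$ for some $n$.

\begin{lemma}\label{Wlemma}
The space $W$ has infinite dimension, and $j(W)$ spans $\J_K$ over $K$.
\end{lemma}
\begin{proof}
Write $\bar g=\sum c(n)q^n$ with $n\in\frac1N\Z$. By the theorem of \cite{Ka77}, a form whose $q$-expansion is killed by $D$ is the product of a power of the Hasse invariant and the $p$-th power of a modular form. This is impossible for a nonzero form of weight $0<b<p-1$. Hence $c(n_0)\ne0$ for some $n_0>0$ which is a $p$-adic unit.

Choose $e$ with $\ell^e>n_0$. The matrix $\mat{1}{\ell^{-e}}{}{1}\in\Gamma$ multiplies $q^n$ by a root of unity of order prime to $p$. Projecting onto an eigenspace, we find that
$$
 u=\sum_{n\in n_0+\ell^e\Z}c(n)q^n
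$$
belongs to $W$. The form $u_i=u|\delta^i$ has leading exponent $\ell^{2i}n_0$, so the $u_i$ are linearly independent. For $0\le i\le\nu$ these exponents are distinct modulo $p$, by \eqref{hyp}. The leading coefficient of $\det(D^mu_i)_{0\le i,m\le\nu}$ is thus a nonzero multiple of a nonzero Vandermonde determinant.
\end{proof}

\section{Degrees of equivariant bundles}\label{s:bundles}
\subsection{Statement of the inequality}
This section is devoted to the following result.

\begin{proposition}\label{degreeprop}
Let $V$ be an equivariant bundle such that $H^0(\X,V)$ spans $V_K$. If there is an equivariant $K$-linear surjection $V_K\to\J_K$, then $\deg V\ge\deg\J$.
\end{proposition}

\subsection{Invariant divisors}
The argument for the next lemma is a standard one; compare the Hecke stability theorem of Schaeffer \cite{Sc} and the study of invariant sections in \cite{Kr}. By the divisor of a nonzero rational map between vector bundles we mean the divisor of the fractional ideal generated by its local matrix entries.

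\begin{lemma}\label{divisorlemma}
Let $V,V'$ be equivariant bundles and $\phi:V_K\to V'_K$ a nonzero equivariant $K$-linear map. Then the divisor of $\phi$ is $m\Sigma$ for some $m\in\Z$.
\end{lemma}
\begin{proof}
The divisor is defined on some $X(M)$, and its pullback to $\X$ is $\Gamma$-invariant. By invariance under $\SL_2(\Z)$, its multiplicity at a point depends only on the $j$-invariant. Its valuation $\alpha$ at $\infty$ satisfies $\ell^2\alpha=\alpha$ by \eqref{scale}. So no cusp occurs in it.

Consider a point of $\X$ with underlying elliptic curve $E$. As $\Gamma$ is dense in $\SL_2(\Q_\ell)$, its orbit contains a point above $E/A$ for every cyclic subgroup $A$ of order $\ell^{2n}$. Suppose $E$ is ordinary. There are at least $\ell^{2n}$ such subgroups, while a fixed curve receives only $O(\ell^n)$ isogenies of degree $\ell^{2n}$ from $E$, since the degree is a definite form of rank at most two. So the orbit meets infinitely many $j$-invariants, and the multiplicity is zero. If $E$ is supersingular, then every supersingular curve is of the form $E/A$, by strong approximation for the norm one group of ${\rm End}(E)\otimes\Q$. Hence the multiplicity is constant on $\Sigma$.
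\end{proof}

\subsection{Semistable equivariant bundles}
Let $\Fr$ be the absolute Frobenius. A bundle is \emph{strongly semistable} if all its iterated Frobenius pullbacks are semistable. We use two known facts about smooth projective curves over $\F$.
\begin{itemize}
\item Tensor products of strongly semistable bundles are strongly semistable \cite{RR}.
\item If $B$ is strongly semistable of degree zero, then some iterated Frobenius pullback of $B$ becomes trivial on a finite \'etale cover \cite{LS}. Here it matters that $B$ is defined over a finite field.
\end{itemize}
The following proof adapts the second fundamental form argument of \cite{MR}.

\begin{lemma}\label{stronglemma}
A semistable equivariant bundle $V$ is strongly semistable.
\end{lemma}
\begin{proof}
Since $\Fr^*V$ is again equivariant, it suffices to prove that it is semistable. Work on a curve $X(M)$ over which $V$ is defined. Let $U\subset\Fr^*V$ be the first step of the Harder--Narasimhan filtration. The canonical connection $t\otimes s\mapsto dt\otimes s$ on $\Fr^*V$ commutes with $\Gamma$ and is regular on all of $X(M)$. It induces an $\O$-linear equivariant map
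$$
 U\longrightarrow(\Fr^*V/U)\otimes\Omega^1(C).
$$
This map takes values in $(\Fr^*V/U)\otimes\Omega^1$, so it vanishes at the cusps. By Lemma \ref{divisorlemma} it is zero. Cartier descent \cite[Theorem 5.1]{Ka70} gives $U=\Fr^*U_0$ for a subbundle $U_0\subset V$. Then $\mu(U)=p\mu(U_0)\le\mu(\Fr^*V)$, and so $U=\Fr^*V$.
\end{proof}

\begin{lemma}\label{slopelemma}
Let $V$ be a semistable equivariant bundle. Every nonzero equivariant quotient bundle $Q$ of $V$ satisfies $\mu(Q)=\mu(V)$.
\end{lemma}
\begin{proof}
Let $n$ and $s$ be the ranks of $V$ and $Q$. There is an equivariant surjection
$$
 B:=V^{\otimes ns}\otimes(\det V)^{-s}\longrightarrow L:=(\det Q)^{n}\otimes(\det V)^{-s}.
$$
We have $\deg L=ns(\mu(Q)-\mu(V))$, so we must show that $\deg L=0$. By Lemma \ref{stronglemma}, $B$ is strongly semistable of degree zero. After replacing $B\to L$ by a Frobenius pullback, we may assume that $B$ is trivial on a connected finite \'etale cover $Y$ of some $X(M)$.

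Embed the function field of $Y$, over $K_M$, in a separable closure $K^s$ of $K$. Let $H\subset B_K\otimes K^s$ be the set of elements which are regular at every place of $K^s/\F$. Each of them is a global section of $B$ on a connected finite cover of $Y$, where $B$ is trivial. Hence $H=H^0(Y,B)$. Its image $H'$ in $L_K\otimes K^s$ is therefore a finite-dimensional $\F$-vector space which generates $L$ on $Y$.

Extend $v$ to $K^s$. All such extensions are conjugate over $K$, so $\delta^*$ extends to an automorphism of $K^s$ for which \eqref{scale} still holds. By its definition $H$ is stable under $\delta^*$, and hence so is $H'$. Define $v$ on $L_K\otimes K^s$ by means of a generator of the stalk $L_\infty$. Then $v(H'\setminus\{0\})$ is a finite set of real numbers which is stable under multiplication by $\ell^2$. It must be $\{0\}$.

If $H'$ had dimension at least two, some nonzero element of it would have positive valuation. So $L$ is generated on $Y$ by a single section, and $\deg L=0$.
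\end{proof}

\subsection{Proof of Proposition \ref{degreeprop}}
The last quotient in the Harder--Narasimhan filtration of $V$ is generically generated by global sections. Hence all slopes of this filtration are non-negative. Refine it to a maximal chain of equivariant subbundles. By Lemma \ref{slopelemma}, every graded piece of the refined chain has non-negative degree.

Each $\Gamma$-stable subspace of $V_K$ is the generic fibre of an equivariant subbundle. Our chain therefore gives a composition series of $V_K$ as a semilinear representation of $\Gamma$. By \eqref{jetfil} and the Jordan--H\"older theorem, there are $\nu+1$ distinct graded pieces $L_0,\dots,L_\nu$ of rank one with equivariant isomorphisms $(L_i)_K\cong(\omega^{b+2i})_K$. Lemma \ref{divisorlemma} gives
$$
 \deg L_i\in b+2i+(p-1)\Z .
$$
Since $\deg L_i\ge0$ and $0<b+2i<p-1$, we get $\deg L_i\ge b+2i$. Summing over all graded pieces yields $\deg V\ge\deg\J$.\qed

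\section{Construction of an equivariant bundle}\label{s:lattice}
The local rings of $\X$ at the cusps are not Noetherian, and the sheaf generated by an infinite-dimensional space of sections need not be a vector bundle. We show that in small rank it becomes one after a slight enlargement at the cusps. Write $\m_x$ for the maximal ideal of the local ring $\O_x$ of $\X$.

\begin{proposition}\label{latticeprop}
Let $\E$ be a vector bundle on $\X$ of rank $n\le\rho$, with a semilinear action of $\Gamma$ on $\E_K$. Suppose that $W$ is embedded in $H^0(\X,\E)$, that the map $W\to\E_K$ is equivariant, and that $W$ spans $\E_K$. Then there is an equivariant bundle $V$, which is a subsheaf of $\E$ with $V_K=\E_K$, whose stalks are
\begin{equation}\label{stalks}
 V_x=\begin{cases}\O_xW&\text{if $x$ is not a cusp},\\
 \{s\in\E_K:\m_xs\subset\O_xW\}&\text{if $x$ is a cusp}.\end{cases}
\end{equation}
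\end{proposition}

We do not assume that $\Gamma$ preserves $\E$ itself. Define $V_x$ by \eqref{stalks}. At a cusp, $\O_x$ is a valuation ring with value group dense in $\mathbb R$. Hence, for every vector bundle $E$ and $s\in E_K$,
\begin{equation}\label{dense}
 \m_xs\subset E_x\quad\Longrightarrow\quad s\in E_x .
\end{equation}
It follows that $V_x\subset\E_x$ for all $x$. Each element of $\E_K$ is fixed by some $\Gamma(M)$, so the action of $\SL_2(\Z)$ extends to $\Delta$. Both $\Gamma$ and $\Delta$ preserve $W$ and therefore permute the $V_x$. It remains to show that the $V_x$ are the stalks of a bundle defined at finite level.

Choose a basis of $\E_K$ inside $W$. Choose a level $M_0$ such that $\E$ and these sections are defined on $X(M_0)$, and such that $\Gamma(M_0)$ fixes the sections. Then $\Gamma(M_0)$ acts on $\E_K$ by the natural Galois action. For $M_0\mid M$, let $\E_M$ be the generic fibre of $\E$ on $X(M)$. It is the space of $\Gamma(M)$-invariants in $\E_K$, and so it is stable under $\Delta$.

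\subsection{The stalk at infinity}
For nonzero $s\in\E_K$ put
$$
 w(s)=\sup\{v(t):t\in K^\times,\ s\in t\,\O_\infty W\}.
$$
The module $\O_\infty W$ lies between $\E_\infty$ and a nonzero multiple of $\E_\infty$. So $w$ is real-valued, and it differs by a bounded amount from the valuation defined by $\E_\infty$. With $w(0)=\infty$, we have
$$
 w(ts)=v(t)+w(s),\qquad w(s+s')\ge\min(w(s),w(s')),\qquad w(\delta^*s)=\ell^2w(s),
$$
and $V_\infty=\{s:w(s)\ge0\}$.

\begin{lemma}\label{valuelemma}
All values of $w$ on $\E_K\setminus\{0\}$ lie in $\Z_{(p)}$.
\end{lemma}
\begin{proof}
Vectors whose values lie in distinct cosets of $v(K^\times)=\Z_{(p)}$ are linearly independent. So the values occupy at most $n$ cosets. If $\alpha$ is a value, then so are $\ell^2\alpha,\dots,\ell^{2n}\alpha$. Two of these $n+1$ numbers lie in the same coset, whence $(\ell^{2i}-1)\alpha\in\Z_{(p)}$ for some $1\le i\le n$. Since $n\le\rho$, condition \eqref{hyp} shows that $\ell^{2i}-1$ is a unit of $\Z_{(p)}$.
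\end{proof}

\begin{lemma}\label{finitelemma}
There is a level $M_1$, divisible by $M_0$, such that $V_\infty$ is generated over $\O_\infty$ by the lattice $V_\infty\cap\E_{M_1}$.
\end{lemma}
\begin{proof}
Let $M_0\mid M\mid M'$ be levels and $e=M'/M$. The function $w$ extends by continuity to the completions $\hat\E_M=\E_M\otimes\F((q^{1/M}))$, without acquiring new values. Every $s\in\hat\E_{M'}$ can be written as $s=\sum_{i=0}^{e-1}q^{i/M'}s_i$ with $s_i\in\hat\E_M$. The matrix $\mat{1}{M}{}{1}$ preserves $w$, fixes the $s_i$, and multiplies $q^{1/M'}$ by a primitive $e$-th root of unity. As $p\nmid e$, each term of the sum is an $\F$-linear combination of translates of $s$ under this matrix. Therefore
\begin{equation}\label{orth}
 w(s)=\min_{0\le i<e}\Big(\frac i{M'}+w(s_i)\Big).
\end{equation}
The values of $w$ on $\E_{M_0}\setminus\{0\}$ occupy at most $n$ cosets of $\frac1{M_0}\Z$. By Lemma \ref{valuelemma} they lie in $\frac1{M_1}\Z$ for some level $M_1$ divisible by $M_0$. By \eqref{orth} for the pair $(M_0,M_1)$, the values on $\E_{M_1}\setminus\{0\}$ also lie in $\frac1{M_1}\Z$.

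Now apply \eqref{orth} to a pair $(M_1,M')$. If $w(s)\ge0$, then $w(s_i)\ge-i/M'>-1/M_1$, and so $w(s_i)\ge0$ for all $i$. Thus $V_\infty\cap\E_{M_1}$ generates the lattice $V_\infty\cap\E_{M'}$ after completion, and hence before completion. Taking the union over $M'$ proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{latticeprop}}
For $M_0\mid M$, the space $W\cap\E_M$ generates a subsheaf of $\E$ on $Y(M)$ which is stable under $\Gamma(M_0)$. By \'etale descent it comes from a subsheaf of $\E$ on $Y(M_0)$. These subsheaves increase with $M$, so they are eventually equal to one subsheaf $V^\circ$. Its pullback to $\X$ has stalk $\O_xW$ at every point $x$ which is not a cusp.

For a cusp $x$ of $\X$, the lattice $V_x\cap\E_{M_1}$ depends only on the image of $x$ in $X(M_1)$, by Galois invariance. It generates $V_x$, by Lemma \ref{finitelemma} and the transitivity of $\Delta$ on the cusps. These finitely many lattices extend the pullback of $V^\circ$ from $Y(M_1)$ to a vector bundle on $X(M_1)$, and this bundle has the required stalks.\qed

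\section{Application to brackets and periods}\label{s:final}
\subsection{Splitting of extensions}
Let $\mathcal C$ be the set of isomorphism classes of extensions
\begin{equation}\label{ext}
 0\longrightarrow\omega^{2-a}\longrightarrow E\longrightarrow\J\longrightarrow0
\end{equation}
on $\X$ such that $j(u)$ lifts to a section $u_E\in H^0(\X,E)$ for every $u\in W$. Since $a\ge3$, the bundle $\omega^{2-a}$ has no nonzero sections. So the lift is unique and depends linearly on $u$.

\begin{proposition}\label{splitprop}
Every extension in $\mathcal C$ is split.
\end{proposition}
\begin{proof}
Let $\Gamma$ act diagonally on $W\otimes_\F K$. By Lemma \ref{Wlemma}, the map $j$ induces an equivariant surjection $W\otimes K\to\J_K$. Let $R$ be its kernel. For $E\in\mathcal C$, let $R_E$ be the kernel of the map $W\otimes K\to E_K$ induced by $u\mapsto u_E$. It is a subspace of $R$ of codimension at most one. The set $\mathcal C$ is stable under $\Gamma$, and $R_{\gamma^*E}=\gamma^*R_E$ by uniqueness of lifts. Hence $R'=\bigcap_{E\in\mathcal C}R_E$ is $\Gamma$-stable.

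Let $r\ge0$, and suppose that $E_1,\dots,E_r\in\mathcal C$ are such that $R\cap R_{E_1}\cap\dots\cap R_{E_r}$ has codimension $r$ in $R$. Let $\E$ be their fibre product over $\J$, with $\E=\J$ if $r=0$. It is an extension of $\J$ by $r$ copies of $\omega^{2-a}$, so
\begin{equation}\label{degE}
 {\rm rank}\,\E=\nu+1+r,\qquad\deg\E=\deg\J-r(a-2).
\end{equation}
The lifts embed $W$ in $H^0(\X,\E)$, and $W\otimes K\to\E_K$ is surjective by a count of dimensions. So there is an injection $\O^{\nu+1+r}\to\E$, and $\deg\E\ge0$. If the degree were zero, this injection would be an isomorphism and $W$ would have finite dimension, contrary to Lemma \ref{Wlemma}. Therefore $r(a-2)<(\nu+1)(b+\nu)$, which gives
$$
 {\rm rank}\,\E\le\rho .
$$

We may thus choose the $E_i$ with $r$ maximal. Then $\E_K=(W\otimes K)/R'$. This space inherits an action of $\Gamma$ for which $W\to\E_K$ and $\E_K\to\J_K$ are equivariant. Let $V\subset\E$ be the equivariant bundle of Proposition \ref{latticeprop}. Its global sections contain $W$, so Proposition \ref{degreeprop} and \eqref{degE} give
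$$
 \deg\J\le\deg V\le\deg\E=\deg\J-r(a-2).
$$
We conclude that $r=0$ and $V=\E=\J$.

Now let $E\in\mathcal C$. Since $r=0$, we have $R_E=R$. So there is a $K$-linear splitting $\sigma:\J_K\to E_K$ with $\sigma(j(u))=u_E$ for all $u\in W$. If $x$ is not a cusp, then $\J_x=\O_xj(W)$ by \eqref{stalks}, and $\sigma(\J_x)\subset E_x$. If $x$ is a cusp, then \eqref{stalks} gives $\m_x\sigma(\J_x)\subset E_x$, and \eqref{dense} gives $\sigma(\J_x)\subset E_x$. Hence $\sigma$ splits \eqref{ext} on $\X$.
\end{proof}

\subsection{Proof of part 1 of Theorem \ref{main}}
Let $T$ be the $\F$-span of the products $j(u)h$, where $u\in W$ and $h\in S_a(N\ell^n,\F)$ for some $n$. It is stable under $\Gamma$. We claim that
\begin{equation}\label{jetspan}
 H^0(X(N),\J\otimes\omega^a(-C))\subset T .
\end{equation}
Since $\omega^a(-C)\cong\omega^{a-2}\otimes\Omega^1$, Serre duality identifies the dual of the left side with $H^1(X(N),\J^\vee\otimes\omega^{2-a})$. Let $\xi$ be a class in this group which annihilates all elements of $T$ lying in the left side. We must show that $\xi=0$.

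Let $u\in W$ have level $M=N\ell^n$, and let $\pi:X(M)\to X(N)$ be the projection. Under Serre duality, $\pi^*$ is adjoint to the trace, which is the sum over $\Gamma(N)/\Gamma(M)$ and so preserves $T$. For all $h\in S_a(M,\F)$ we obtain
$$
 \langle\pi^*\xi\cup j(u),\,h\rangle=\langle\xi,\,\Tr(j(u)h)\rangle=0 .
$$
Hence $\pi^*\xi\cup j(u)=0$ in $H^1(X(M),\omega^{2-a})$. This class is the obstruction to lifting $j(u)$ to the extension defined by $\xi$. That extension therefore belongs to $\mathcal C$, and it splits on $\X$ by Proposition \ref{splitprop}. By \eqref{jetfil} there is no nonzero map $\J\to\omega^{2-a}$, so the splitting is unique. It is thus Galois invariant and descends to $X(N)$. This proves $\xi=0$, and with it \eqref{jetspan}.

Let $\bar F\in S_k(N,\F)$, regarded as a section of $\J^\nu\otimes\omega^a(-C)$. By \eqref{jetspan} and Section \ref{s:jets}, there are finitely many $u_m\in W$ and $\bar h_m\in S_a(N\ell^n,\F)$ whose $q$-expansions satisfy
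$$
 \sum_m\bar h_m\,D^iu_m=0\quad(0\le i<\nu),\qquad\sum_m\bar h_m\,D^\nu u_m=\bar F .
$$
Differentiating and using induction on $s$, we see that $\sum_mD^s\bar h_m\,D^iu_m$ is zero for $s+i<\nu$ and equals $(-1)^s\bar F$ for $s+i=\nu$. By \eqref{bracket} and Vandermonde's identity,
$$
 \sum_m[u_m,\bar h_m]_\nu=(-1)^\nu\binom{k-2}{\nu}\bar F .
$$
The binomial coefficient is invertible in $\F$ by \eqref{hyp}.

Let $I$ be the $\oo$-module of all finite sums $\sum[g|\gamma_i,h_i]_\nu$ as in the theorem. It is stable under $\Gamma$, because the bracket commutes with the slash operators. Lifting the $u_m$ and $\bar h_m$, we find $F'\in I$ with reduction $\bar F$. Let $M=N\ell^{n'}$ be a level of $F'$. Since $\ell\mid N$, the order of $\Gamma(N)/\Gamma(M)$ is a power of $\ell$. The average of $F'$ over this group lies in $I\cap S_k(\Gamma(N),\oo)$ and still reduces to $\bar F$. By Nakayama's lemma, $S_k(\Gamma(N),\oo)\subset I$.\qed

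\subsection{Proof of part 2 of Theorem \ref{main}}
Put $G=\Gamma_1(N_f)$. For a level $M$ divisible by $N$, let $\Tr_M$ be the sum of the slash operators over $G/\Gamma(M)$. It maps $S_k(\Gamma(M),\oo)$ into $S_k(G,\oo)$, and
\begin{equation}\label{traceeq}
 (F,f)_{\Gamma(M)}=(\Tr_MF,f)_G\in\Omega_f\,\oo\qquad\text{for }F\in S_k(\Gamma(M),\oo).
\end{equation}
The following standard lemma is needed when $p$ divides $[G:\Gamma(N)]$.

\begin{lemma}\label{tracelemma}
The map $\Tr_N:S_k(\Gamma(N),\oo)\to S_k(G,\oo)$ is surjective.
\end{lemma}
\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $G/\Gamma(N)$. The stabilizers in $\SL_2(\Z/N)$ of points of $X(N)$ have order dividing $12N$, so $P$ acts freely. Let $\pi:X(N)\to X'$ be the \'etale quotient; $\omega$ descends to $X'$. The trace $\pi_*\O\to\O$ is the map of bundles associated with the augmentation $\F[P]\to\F$. It is surjective, and its kernel is a successive extension of copies of $\O$. As $H^1(X',\omega^{k-2}\otimes\Omega^1)=0$, summation over $P$ maps $S_k(N,\F)$ onto its $P$-invariants.

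Given $F_0\in S_k(G,\oo)$, we can therefore find $F\in S_k(\Gamma(N),\oo)$ whose sum over $P$ has the same reduction as $F_0$. Then $\Tr_NF$ has the same reduction as $[G/\Gamma(N):P]\,F_0$. This index is prime to $p$, and Nakayama's lemma finishes the proof.
\end{proof}

By \eqref{period}, \eqref{traceeq} and Lemma \ref{tracelemma}, there is $F\in S_k(\Gamma(N),\oo)$ with $(F,f)_{\Gamma(N)}=\Omega_f$. Write $F=\sum_i[g|\gamma_i,h_i]_\nu$ by part 1, and let $M=N\ell^n$ be a common level of the $g|\gamma_i$ and $h_i$. Then
$$
 \sum_i\frac{([g|\gamma_i,h_i]_\nu,\,f)_{\Gamma(M)}}{\Omega_f}=[\Gamma(N):\Gamma(M)] .
$$
The right side is a power of $\ell$. Every term on the left lies in $\oo$ by \eqref{traceeq}, so one of them is a unit. This completes the proof of Theorem \ref{main}.\qed

\subsection{The restriction on the weight}\label{s:sharp}
We end with two examples, both with $\nu=0$ and $p\ge5$, which show that the condition $b<p-1$ cannot be dropped from part 1.

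First let $g=E_{p-1}$. Its reduction is the Hasse invariant, which is fixed by $\Gamma$. Every sum $\sum(g|\gamma_i)h_i$ then vanishes on $\Sigma$ modulo $p$. But $S_{a+p-1}(N,\F)$ surjects onto $H^0(\Sigma,\omega^{a+p-1})$, because $H^1(X(N),\omega^a(-C))=0$.

Nor would it be enough to assume that $\bar g$ is not divisible by the Hasse invariant. Let $u$ be a nonzero form modulo $p$ of weight $c\ge1$, with $a+c<p-1$. Let $g$ be a lift of $\theta u$, where $\theta$ is the Serre--Katz operator \cite{Se,Ka77}, so that $b=c+p+1$. The operator $\theta$ commutes with $\Gamma$. On $\Sigma$ it acts in weight $c$ as multiplication by $\frac c{12}E_{p+1}$, which has no zero there. Let $s$ be the number of supersingular points of $X(N)$. As above, there is $\bar F\in S_{a+b}(N,\F)$ which is nonzero at exactly one of them. If $\bar F=\sum(\bar g|\gamma_i)\bar h_i$, then $\sum(u|\gamma_i)\bar h_i$ is a nonzero form of weight $a+c$ vanishing on a divisor of degree $(p-1)(1-1/s)$. This is impossible for large $N$.

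\end{document}
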